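\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm, enumerate}
\usepackage{hyperref}

\newcommand{\Marc}{\mathcal M_{\mathrm{arc}}}
\newcommand{\Dmot}{\mathcal D_{\mathrm{mot}}}
\newcommand{\D}{\mathcal D}
\newcommand{\Deff}{\mathcal D^{\mathrm{eff}}}
\newcommand{\Dh}{\mathcal D^{\heartsuit}}
\newcommand{\dm}{d_{\mathrm{mot}}}
\newcommand{\Gmb}{\overline{\mathbb G}_m}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cd}{cd}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Rigidity and dualizability of Berkovich motives}
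\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We determine when Scholze's category of Berkovich motives is rigid, and when it is dualizable, over any qcqs arc-sheaf, and in particular over any Banach ring. It is rigid if and only if its unit is compact, if and only if the base has finite cohomological dimension for motivic sheaves. It is dualizable if and only if it is locally rigid, if and only if this finiteness holds \'etale locally. The main step is to attach to every point of a qcqs arc-sheaf a profinite group that computes its cohomology, without using a residue field. The results extend to stacks with profinite stabilizers, and they fail for general qcqs arc-stacks.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about the finiteness properties of the categories $\Dmot(X)$ of motivic sheaves that Scholze \cite{Scholze} attaches to Banach rings, and more generally to small arc-stacks $X$. Recall that a presentably symmetric monoidal stable $\infty$-category is \emph{locally rigid} if it is dualizable and its multiplication has a colimit-preserving bilinear right adjoint. It is \emph{rigid} if in addition the unit is compact \cite{GR}, \cite{RamziRigid}. One of the main results of \cite{Scholze} (Theorem 1.12 and Proposition 10.3) says that $\Dmot(X)$ is rigid for a qcqs arc-sheaf $X$ under two hypotheses:
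\begin{enumerate}
\item[{\rm (1)}] $X$ has finite cohomological dimension for all finitary arc-sheaves.
\item[{\rm (2)}] Every point of $X$ is the image of a quasi-pro-\'etale map $\Marc(C)\to X$, for some algebraically closed non-discrete Banach field $C$.
\end{enumerate}
Hypothesis (2) holds for analytic Banach rings. It fails at every point with discrete residue field, so already for $\mathbb Z$. It is also not built into the notion of a qcqs arc-sheaf, as one may divide by any closed equivalence relation, including ones of positive or infinite dimension.

We show that (2) can be dropped, and we replace (1) by a weaker condition that is necessary and sufficient. We also characterize dualizability. Our setting is the following.

\begin{definition}\label{def:admissible} A small arc-stack $X$ is admissible if it is $1$-truncated and quasiseparated, it is a filtered union of open substacks each of which lies in a quasicompact substack, and the automorphism sheaf of every geometric point of $X$ is a profinite group.
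\end{definition}

Every qcqs arc-sheaf is admissible, and so is its quotient stack by any action of a profinite group. We fix a coefficient ring $\Lambda\subset\mathbb Q$; the main case is $\Lambda=\mathbb Z$.

\begin{definition}\label{def:dmot} The motivic cohomological dimension $\dm(X)$ is the supremum of all $i$ such that $H^i(X,M)\neq 0$ for some $M\in\Dmot^{\mathrm{eff}}(X,\Lambda)$ that is concentrated in degree $0$ as an arc-sheaf.
\end{definition}

This is at most the cohomological dimension in (1), and it can be finite when the latter is infinite (Example~\ref{ex:kato}). Our main theorem is the following.

\begin{theorem}\label{thm:main} Let $X$ be an admissible arc-stack.
\begin{enumerate}
\item[{\rm (i)}] The following are equivalent:
\begin{enumerate}
\item[{\rm (a)}] $\Dmot(X,\Lambda)$ is rigid;
\item[{\rm (b)}] the unit of $\Dmot(X,\Lambda)$ is compact;
\item[{\rm (c)}] $X$ is quasicompact and $\dm(X)<\infty$.
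\end{enumerate}
\item[{\rm (ii)}] The following are equivalent:
\begin{enumerate}
\item[{\rm (a)}] $\Dmot(X,\Lambda)$ is locally rigid;
\item[{\rm (b)}] $\Dmot(X,\Lambda)$ is dualizable;
\item[{\rm (c)}] every point of $X$ has a compact neighborhood $K$ with a finite \'etale surjection $K'\to K$ such that $\dm(K')<\infty$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The role of (2) in \cite{Scholze} is to write each point of $X$ as $\Marc(C)/G$ for a profinite group $G$, as for diamonds \cite[Proposition 21.9]{ECoD}. We prove that the cohomological consequence of such a presentation always holds. For $x\in |X|$, let $X_x\subset X$ be the closed substack supported at $x$.

\begin{theorem}\label{thm:points} Let $X$ be admissible and $x\in |X|$. There are a profinite group $G_x$ and a $G_x$-torsor $\overline X_x\to X_x$ such that $\overline X_x$ has a single point and $\dm(\overline X_x)=0$. For every effective motivic sheaf $M$ on $X_x$ concentrated in degree $0$,
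\[
H^i(X_x,M)\cong H^i_{\mathrm{cont}}(G_x,H^0(\overline X_x,M)).
\]
\end{theorem}

This allows us to make the conditions in Theorem~\ref{thm:main} more explicit. Call a prime $\ell$ \emph{visible at $x$} if $\ell\notin\Lambda^\times$ and $|\ell|_x\geq 1$. Let $\gamma(X)\geq 0$ be the supremum of $\cd_\ell(G_x)$ over all $x$ and all $\ell$ visible at $x$. Let $\dim_\Lambda|X|$ be the cohomological dimension of the space $|X|$ for sheaves of $\Lambda$-modules.

\begin{theorem}\label{thm:explicit} Let $X$ be admissible and quasicompact.
\begin{enumerate}
\item[{\rm (i)}] One has $\gamma(X)\leq \dm(X)\leq \dim_\Lambda|X|+\gamma(X)+1$. In particular, if $\dim_\Lambda |X|$ is finite, then $\Dmot(X,\Lambda)$ is rigid if and only if $\gamma(X)$ is finite.
\item[{\rm (ii)}] The category $\Dmot(X,\Lambda)$ is rigid if and only if it is dualizable and no $G_x$ contains an element whose order is a prime visible at $x$.
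\item[{\rm (iii)}] The category $\Dmot(X,\mathbb Q)$ is rigid if and only if it is dualizable, if and only if $\dim_{\mathbb Q}|X|$ is finite.
\end{enumerate}
\end{theorem}

Thus, with rational coefficients the answer depends only on the compact Hausdorff space $|X|$. For a Banach ring $A$, the $G_x$ are the absolute Galois groups of the residue fields. Part (ii) then says that $\Dmot(A)$ is rigid exactly when it is dualizable and no residue field of $A$ is formally real.

Some condition on stabilizers is needed in both parts of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:counterexample} There is a $2$-truncated qcqs arc-stack $X$ of cohomological dimension $3$ such that $\Dmot(X)$ has compact unit but is not rigid, and $\Dmot(X,\mathbb Q)$ is compactly generated but not locally rigid.
\end{proposition}

Part (ii) of the theorem already fails for $1$-truncated stacks with connected stabilizers (Remark~\ref{rem:circle}). We do not know whether part (i) holds for all qcqs $1$-truncated stacks.

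Let us describe the proofs. For Theorem~\ref{thm:points}, we take $\overline X_x$ to be the limit of all pointed finite \'etale covers of $X_x$. We reach a geometric point $\Marc(C)$ from it by a transfinite tower, adjoining one element of $C$ at a time and passing to the universal cover after each step. We have to see that no cohomology class dies in a single step. A class that dies at a point of the affine line dies on a finite \'etale cover of a neighborhood. This neighborhood need not have a section. However, it always contains annuli defined over the base, and the motive of such an annulus splits. After a Kummer covering of a well-chosen annulus, what remains of the finite \'etale cover has $p$-power degree, where $p$ is the residue characteristic, and $p$ is invertible on motives.

Theorem~\ref{thm:points} is then used in both directions of Theorem~\ref{thm:main}. It supplies the uniform bound needed to pass to limits with unbounded complexes, and thereby gives generators. Conversely, it shows that stalks commute with colimits, which lets us extract a bound on the cohomological dimension from a compact morphism.

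\begin{remark} The generators we use are a variant of those in \cite[Proposition 10.3]{Scholze}. There, rigidity is deduced by spreading out dualizable objects from the points. We instead produce trace-class maps from the projection formula, as one does for sheaves on locally compact Hausdorff spaces, cf.~\cite{KNP}. The description of points of the line in Lemma~\ref{lem:disc} is modelled on the description of $1$-types over sets of imaginaries by Haskell--Hrushovski--Macpherson \cite{HHM}, and our annuli play the role of Deligne's tangential base points \cite{Deligne}. Obstructing compactness by an infinite sum that is also a product is a known device, cf.~\cite{HNR}. Bounds on dimension and on Galois cohomological dimension appear as sufficient conditions for compact generation in the work of Ayoub--Gallauer--Vezzani \cite{AGV}. One categorical level higher, Aoki \cite[Section 1.3]{Aoki} has announced $2$-rigidity over totally imaginary number rings, and over $\mathbb Z$ with $2$ inverted in the coefficients; compare Example~\ref{ex:Z}.
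\end{remark}

\section{Cohomological dimension}

We abbreviate $\D(X)=\Dmot(X,\Lambda)$ and $\Deff(X)=\Dmot^{\mathrm{eff}}(X,\Lambda)$, and write $\one$ for the unit. Degrees are cohomological, and $\Dh(X)\subset\Deff(X)$ consists of the objects in degree $0$. A geometric point is a map from $\Marc(C)$, with $C$ an algebraically closed non-discrete Banach field; pullback to it is denoted by a subscript $C$.

\subsection{Recollections} We use the following results of \cite{Scholze}. The numbers in parentheses refer to that paper.
\begin{enumerate}
\item[{\rm (B1)}] Strictly totally disconnected spaces form a basis of the arc-topology, on which it is subcanonical. The Berkovich spectrum turns filtered colimits into limits. A functor on strictly totally disconnected rings that preserves finite products and filtered colimits is a hypersheaf, called finitary. Colimits and truncations of finitary complexes are computed valuewise on these rings, and isomorphisms are detected at geometric points (3.2, 3.12, 3.13, 4.1, 4.12, 4.13).
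\item[{\rm (B2)}] The category $\Deff(X)$ of finitary ball-invariant complexes is stable under colimits and truncations, and ball-invariance can be tested over geometric points. A prime $p$ acts invertibly where $|p|<1$. Finite locally constant sheaves of $\mathbb Z/\ell$-modules are ball-invariant where $|\ell|\geq 1$ (5.4, 5.5, 5.9, 6.7, 6.9).
\item[{\rm (B3)}] The functor $\Deff(X)\to\D(X)$ is fully faithful. Its right adjoint $M\mapsto M_0$ commutes with colimits and pullbacks, because the internal Hom from the Tate twist does. An object $M$ vanishes if all $M(n)_0$ do (7.1 and its proof, and Section 9). For $Y$ over $X$ we put $M(Y)=M_0(Y)=\Hom(\one,M|_Y)$.
\item[{\rm (B4)}] Let $f$ be $0$-truncated and proper (that is, qcqs), with geometric fibres of cohomological dimension at most $e$ for finitary sheaves. Then $f_\ast$ preserves effective motives, and has amplitude $[0,e]$ on them. On $\D$ it satisfies base change and the projection formula. One can take $e=3$ for a closed disc (4.20, 5.3, 10.2).
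\item[{\rm (B5)}] If $h:U\to\mathbb A^n_X\to X$, with the first map finitary, then $h^\ast$ has a left adjoint $h_\sharp$ satisfying the projection formula (5.14). This persists after inverting the Tate twist. The object $[U]=h_\sharp\one$ corepresents $M\mapsto M(U)$.
\item[{\rm (B6)}] Over a nonarchimedean base, $\mathbb Z(1)[1]=\Gmb=\mathbb G_m/(1+\mathcal O_{<1})$. For the annulus $f:\{|T|=s\}\to\Marc(C)$, the sections $1$ and $T$ induce an isomorphism $\one\oplus\one(-1)[-1]\cong f_\ast\one$ (5.17, 5.19 and its proof).
\end{enumerate}

Until Section~\ref{sec:higher}, all stacks are $1$-truncated. If $X$ is qcqs, then $|X|$ is the quotient of a Berkovich spectrum by a closed equivalence relation, and so is compact Hausdorff. Two geometric points have the same image in $|X|$ if and only if their fibre product is nonempty. Hence a map of qcqs stacks is an arc-cover as soon as it is surjective on underlying spaces.

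If $X$ is admissible, then $|X|$ is locally compact Hausdorff, and we identify its compact subsets with the quasicompact substacks of $X$. The stack $\mathbb A^n_X$ is again admissible. So is any qcqs stack with a $0$-truncated map to $X$, as its stabilizers are closed subgroups of those of $X$.

\subsection{Limits}

\begin{lemma}\label{lem:limit} Let $X=\lim_i X_i$ be a cofiltered limit of qcqs stacks. Then $X$ is qcqs and $|X|=\lim_i|X_i|$. If $\mathcal F$ is a finitary sheaf of groupoids, or a finitary complex that is bounded below, over some $X_{i_0}$, then $\mathcal F(X)=\colim_i\mathcal F(X_i)$.
\end{lemma}

\begin{proof} We may index by a directed set in which each element has finitely many predecessors. Choose inductively strictly totally disconnected covers
\[
U_i\to X_i\times_{\lim_{j<i}X_j}\lim\nolimits_{j<i}U_j.
\]
These give compatible covers $U_i\to X_i$. By (B1), $U=\lim_iU_i$ is strictly totally disconnected, with $|U|=\lim_i|U_i|$. If all $X_i$ surject onto a fixed qcqs stack $Z$, then by compactness so does $U$, and hence so does $X$. We apply this observation to the system $U_i\times_{X_i}Z$, for any affine $Z$ over $X$, and find that $U\to X$ is a cover. Thus $X$ is quasicompact. The same argument applies to iterated fibre products, so $X$ is qcqs.

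The map $|X|\to\lim_i|X_i|$ is surjective because $|U|$ surjects onto the target. It is injective because a cofiltered limit of nonempty fibre products $\Marc(C)\times_{X_i}\Marc(C')$ is nonempty.

Repeating the construction with matching objects gives compatible semisimplicial hypercovers $U_{i,\bullet}\to X_i$ by strictly totally disconnected spaces, whose limit is a hypercover of $X$. The last claim holds termwise. It passes to totalizations because $\mathcal F$ is truncated.
\end{proof}

A map is \emph{finite \'etale} if arc-locally on the target it is a finite disjoint union of isomorphisms. By (B1), the finite covering spaces of $\mathcal M(A)$, for strictly totally disconnected $A$, form a finitary arc-stack. This stack therefore classifies finite \'etale maps. In particular, finite \'etale maps are finitary, and Lemma~\ref{lem:limit} applies to them and to their morphisms. For $g$ finite \'etale of degree $n$, there is a trace map such that $M\to g_\ast g^\ast M\to M$ is multiplication by $n$.

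\begin{lemma}\label{lem:dimension} Let $X$ be a qcqs stack.
\begin{enumerate}
\item[{\rm (i)}] If $\dm(X)<\infty$, then $M\mapsto M(X)$ commutes with colimits in $\D(X)$.
\item[{\rm (ii)}] If $X=\lim_i X_i$ as in Lemma~\ref{lem:limit} and the $\dm(X_i)$ are bounded, then $M(X)=\colim_iM(X_i)$ for all $M\in\D(X_{i_0})$.
\item[{\rm (iii)}] Let $f:Y\to X$ be $0$-truncated and proper, with geometric fibres that are finite \'etale over compact subsets of $\mathbb A^n_C$. Then {\rm (B4)} applies with $e=3n$, and $\dm(Y)\leq\dm(X)+3n$.
\end{enumerate}
\end{lemma}

\begin{proof} In (i) and (ii) we may assume by (B3) that $M$ is effective. It is then the limit of its truncations $\tau^{\geq -k}M$. Thus, if the sheaves $\mathcal H^jM$ have no cohomology on $X$ above degree $d$, then
\[
H^n(X,M)=H^n(X,\tau^{\geq n-d}M).
\]
In (i), this reduces us to direct sums of complexes that are uniformly bounded below, where we can use a strictly totally disconnected hypercover. In (ii), a bound $d$ for the $\dm(X_i)$ also bounds the cohomology of the $\mathcal H^jM$ on $X$, by Lemma~\ref{lem:limit}. So we may truncate $M$ on $X$ and on all $X_i$ at once, and apply that lemma again. For (iii), embed a compact subset of $\mathbb A^n_C$ into a polydisc and apply (B4) repeatedly, noting that $e=0$ for maps with finite fibres.
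\end{proof}

\subsection{Compactness of the unit} A map $P\to Q$ is called \emph{compact} if, for every map from $Q$ to a filtered colimit, the composite with $P\to Q$ factors over some term.

\begin{lemma}\label{lem:compactmap} Let $u:P\to\one$ be a compact map in $\D(X)$. There is some $N\geq 1$ such that $c\circ u=0$ for all $n\geq N$, all $M\in\Dh(X)$ and all $c:\one\to M[n]$.
\end{lemma}

\begin{proof} Otherwise there are maps $c_k:\one\to M_k[n_k]$ with $n_k\to\infty$ and $c_k\circ u\neq 0$. Evaluating on strictly totally disconnected spaces shows that $\bigoplus_kM_k[n_k]$ is also the product in arc-sheaves. Hence the $c_k$ assemble to a map $\one\to\bigoplus_kM_k[n_k]$. Its composite with $u$ factors over a finite sum, which is a contradiction.
\end{proof}

\begin{proposition}\label{prop:unit} For admissible $X$, the unit of $\D(X)$ is compact if and only if $X$ is quasicompact and $\dm(X)<\infty$.
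\end{proposition}

\begin{proof} One direction is Lemma~\ref{lem:dimension}(i). If $\one$ is compact, then Lemma~\ref{lem:compactmap}, applied to the identity, gives $\dm(X)<\infty$. Moreover $\one=\colim_i[U_i]$ for the open substacks $U_i$ in Definition~\ref{def:admissible}, so $\one$ is a retract of some $[U_i]$. The unit is nonzero at every geometric point, so $U_i=X$.
\end{proof}

\section{Points}

By a \emph{point} we mean an admissible stack $X$ such that $|X|$ has one element. It is qcqs, and each of its geometric points is an arc-cover. Its finite \'etale covers form a Galois category, as they do in any connected topos. A connected finite \'etale cover is again a point, since its underlying space is finite and Hausdorff. We call $X$ \emph{simply connected} if all its finite \'etale covers are split.

Fix a geometric point of $X$, and let $\overline X$ be the limit of all pointed finite \'etale covers. This \emph{universal cover} is a torsor under the profinite fundamental group of $X$, and it is functorial for pointed maps. By Lemma~\ref{lem:limit}, $\overline X$ is a simply connected point, and so is any cofiltered limit of simply connected points. For $X$ admissible and $x\in|X|$, we let $\overline X_x$ and $G_x$ be the universal cover and the fundamental group of $X_x$.

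\begin{definition} A chart of an admissible stack $X$ is a finite \'etale map $K'\to K$ to a compact subset $K\subset X$. A chart around a geometric point $x$ is a chart for which $K$ is a neighborhood of $x$, together with a lift of $x$ to $K'$.
\end{definition}

The stack $X_x$ is the limit of the compact neighborhoods of $x$, and its finite \'etale covers spread out by Lemma~\ref{lem:limit}. Thus $\overline X_x$ is the cofiltered limit of the charts around $x$. Those for which $K'\to K$ has constant positive degree are cofinal.

The goal of this section is the following result.

\begin{theorem}\label{thm:acyclic} Let $X$ be a simply connected point with a geometric point $\Marc(C)\to X$, and let $M\in\Dh(X)$. Then the map
\[
H^i(X,M)\to H^i(\Marc(C),M)
\]
is injective for all $i$. In particular, $\dm(X)=0$.
\end{theorem}

First, we need a way to recognize geometric points.

\begin{lemma}\label{lem:recognize} Let $X$ be a simply connected point with a geometric point $x:\Marc(C)\to X$. Assume that the values at $x$ of the maps $X\to\mathbb A^1$ generate a dense subfield of $C$. Then $x$ is an isomorphism.
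\end{lemma}

\begin{proof} Two maps from $C$ to a strictly totally disconnected ring agree if they agree on generators of a dense subfield. So the two projections from $\Marc(C)\times_X\Marc(C)$ agree, and by descent $x$ has a retraction. As $x$ is a cover, $X$ is the classifying stack over $\Marc(C)$ of the profinite group $\mathrm{Aut}(x)$. A proper open subgroup would give a nonsplit finite \'etale cover. Hence the group is trivial.
\end{proof}

\subsection{Annuli} In this subsection and the next, $X$ is a simply connected point on which $|2|\leq 1$. We let $p$ be the prime with $|p|<1$ on $X$ if there is one, and $p=1$ otherwise.

An \emph{annulus over $X$} is a $0$-truncated proper map $A\to X$ together with a section $t\in\Gmb(A)$, whose pullback to some geometric point is isomorphic to $(\{|T|=s\},T)$ for some $s>0$. If $m$ is prime to $p$, then the $m$-th power map on $\Gmb$ is a $\mu_m$-torsor. Its pullback along $t$ is a $\mu_m$-torsor $A^{(m)}\to A$, which carries an $m$-th root of $t$. Over $C$, the Kummer cover $\{|T'|=s^{1/m}\}$ maps equivariantly to $A^{(m)}_C$, and so is isomorphic to it. Thus $A^{(m)}$ is again an annulus over $X$.

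\begin{lemma}\label{lem:annulus} Let $f:A\to X$ be an annulus over $X$.
\begin{enumerate}
\item[{\rm (i)}] For all $M\in\D(X)$, the map $M(X)\to M(A)$ has a retraction.
\item[{\rm (ii)}] If $W\to A$ is finite \'etale, then every open and closed substack of $W_C$ is the pullback of one of $W$.
\end{enumerate}
\end{lemma}

\begin{proof} The sections $1$ and $t$ define a map $\one\oplus\one(-1)[-1]\to f_\ast\one$ on $X$. By base change and (B6) it is an isomorphism after pullback to $C$, and hence an isomorphism. So $\one\to f_\ast\one$ has a retraction, and (i) follows from the projection formula.

In (ii), we may enlarge $C$. Since $A_C$ is connected, the number of connected components of $W_C$ is at most the degree of $W\to A$. Choose $C$ so that this number is maximal. The components then stay connected over all extensions of $C$. Let $g:W\to X$ be the projection, and consider the sheaf $R^0g_\ast\mathbb F_2$ of open and closed substacks of $W$. It is finitary by Lemma~\ref{lem:limit}. Over $\Marc(C)$, the map to it from the constant sheaf $\mathbb F_2^{\pi_0(W_C)}$ is bijective at all geometric points, and hence an isomorphism. Thus $R^0g_\ast\mathbb F_2$ is finite \'etale over $X$, and therefore constant.
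\end{proof}

\subsection{The affine line over a point} Let $Y\subset\mathbb A^1_X$ be the closed substack supported at one point. Choose a geometric point of $Y$. It consists of a geometric point $\Marc(C)\to X$ and an element $a\in C$. The fibre $Y_C$ is a compact subset of $\mathbb A^1_C$ containing $a$. Let $r\geq 0$ be the maximum of $|T-a|$ on $Y_C$. Let $\eta$ be the Gauss point of the disc $\{|T-a|\leq r\}$, so that $|T-b|_\eta=\max(r,|a-b|)$ for all $b\in C$.

\begin{lemma}\label{lem:disc} The point $\eta$ lies in $Y_C$.
\end{lemma}

\begin{proof} Assume not; then $r>0$. Every point of the disc other than $\eta$ satisfies $|T-b|<r$ for some $b\in C$. By compactness, $Y_C$ is covered by finitely many disjoint closed discs $D_1,\ldots,D_e$ of a common radius $s<r$, each meeting $Y_C$. The definition of $r$ forces $e\geq 2$.

The condition $|T-T'|\leq s$ defines an equivalence relation on the sheaf $Y$ over $X$. Let $Q$ be the quotient. Each $Y_C\cap D_i$ covers $\Marc(C)$, so $Q_C$ consists of $e$ copies of $\Marc(C)$. Thus $Q$ is finite \'etale over $X$, and hence consists of $e$ copies of $X$. This is impossible, because the point $Y$ surjects onto $Q$.
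\end{proof}

For a compact interval $I\subset(r,\infty)$, let $A_I\subset\mathbb A^1_X$ be the image of the map
\[
Y\times\{|U|\in I\}\to\mathbb A^1_X,\qquad (y,u)\mapsto y+u.
\]
It is a quasicompact substack with $A_{I,C}=\{|T-a|\in I\}$. On $Y\times_XY$ we have $|y-y'|\leq r$, as can be checked over $C$. So $y+u=y'+u'$ implies $|u-u'|\leq r<|u|$. It follows that the class of $u$ descends to a section $t\in\Gmb(A_I)$, whose pullback to $C$ is $T-a$. In particular, $A_s=A_{[s,s]}$ is an annulus over $X$ for every $s>r$.

\begin{proposition}\label{prop:step} For all $M\in\Dh(X)$, the map $H^i(X,M)\to H^i(\overline Y,M)$ is injective.
\end{proposition}

\begin{proof} Let $c$ be in the kernel. By Lemma~\ref{lem:limit}, $c$ vanishes on a chart $K'\to K$ of $\mathbb A^1_X$ of constant positive degree, where $K$ is a neighborhood of $Y$. By Lemma~\ref{lem:disc}, $K_C$ is a neighborhood of $\eta$. It therefore contains $\{r<|T-a|<r+\epsilon\}$ for some $\epsilon>0$. Indeed, a basic neighborhood of $\eta$ is given by open conditions on finitely many functions $|T-b|$, and for $s>r$ close to $r$ these take the constant values $\max(s,|a-b|)$ on $\{|T-a|=s\}$. So $A_I\subset K$ for some interval $I$ of positive length. Restricting $K'$ gives a finite \'etale surjection $W_I\to A_I$ on which $c$ vanishes.

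Next, we choose a radius in $I$. Put $U=T-a$. The field $C$ is the filtered union of the completed algebraic closures $C_0$ of its countable non-discrete subfields. By Lemma~\ref{lem:limit}, $W_{I,C}$ is the base change of a finite \'etale cover $W_0$ of $\{|U|\in I\}_{C_0}$, for some such $C_0$. The group $|C_0^\times|$ is countable, so we can choose $s\in I$ outside it. Then $\{|U|=s\}_{C_0}=\Marc(L)$, where $L$ is the residue field of a point of type (3). The valued field $L$ has the same algebraically closed residue field as $C_0$, and has value group $|C_0^\times|\times s^{\mathbb Z}$. Its maximal tamely ramified extension is thus the union of the $L(U^{1/m})$ for $m$ prime to $p$. The absolute Galois group of this union is pro-$p$, and is trivial if $p=1$. Hence, for suitable $m$, the pullback of $W_0$ to $L(U^{1/m})$ has a connected component of degree $p^k$, for some $k\geq 0$.

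Let $W$ be the pullback of $W_I$ to the annulus $A=A_s^{(m)}$. We have just seen that $W_C$ has an open and closed substack of degree $p^k$ over $A_C$. By Lemma~\ref{lem:annulus}(ii), $W$ has an open and closed substack of degree $p^k$ over $A$. The class $c$ vanishes on it, so taking the trace gives $p^kc|_A=0$. As $p$ is invertible on $M$, we get $c|_A=0$. Now $c=0$ by Lemma~\ref{lem:annulus}(i).
\end{proof}

\subsection{Cohomology of points}

\begin{proof}[Proof of Theorem~\ref{thm:acyclic}] If $|2|>1$ on $X$, then $C=\mathbb C$. The finite \'etale cover $\{T^2=-1\}\subset\mathbb A^1_X$ has a section, so $X=\Marc(\mathbb C)$ by Lemma~\ref{lem:recognize}.

Otherwise, enumerate $C$ as $(a_\alpha)_{\alpha<\lambda}$ for an ordinal $\lambda$. We define a tower of simply connected points $X_\alpha$, $\alpha\leq\lambda$, with compatible geometric points $x_\alpha:\Marc(C)\to X_\alpha$, starting from $X_0=X$. We let $X_{\alpha+1}$ be the universal cover of the image of
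\[
(x_\alpha,a_\alpha):\Marc(C)\to\mathbb A^1_{X_\alpha},
\]
and at limit ordinals we take the limit. Then $H^i(X,M)\to H^i(X_\alpha,M)$ is injective for all $\alpha$, by Proposition~\ref{prop:step} at successors and by Lemma~\ref{lem:limit} at limits. Every element of $C$ is the value of a function on $X_\lambda$, so $X_\lambda=\Marc(C)$ by Lemma~\ref{lem:recognize}. Finally, $M$ has no higher cohomology on $\Marc(C)$, by (B1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:points}] Only the formula remains. The \v{C}ech nerve of $\overline X_x\to X_x$ has terms $\overline X_x\times G_x^n$. By Lemma~\ref{lem:limit} and Theorem~\ref{thm:acyclic}, the value of $M$ on this term is the group of locally constant maps $G_x^n\to H^0(\overline X_x,M)$, in degree $0$. So the \v{C}ech complex is the complex of continuous cochains.
\end{proof}

\section{Rigidity and dualizability}

Let $\mathcal C$ be a presentably symmetric monoidal stable $\infty$-category. A map $P\to Q$ in $\mathcal C$ is \emph{trace-class} if it is the composite $P\to P\otimes E\otimes Q\to Q$ for some object $E$ and maps $\one\to E\otimes Q$ and $P\otimes E\to\one$. One can always take $E$ to be $P^\vee$, the internal Hom from $P$ to $\one$.

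We use two general facts. First, $\mathcal C$ is dualizable if and only if it is generated under colimits by sequential colimits along compact maps, if and only if the colimit functor $\mathrm{Ind}(\mathcal C)\to\mathcal C$ has a left adjoint $\hat y$. In that case $\hat y$ sends such a sequential colimit to the corresponding Ind-object, and $P\to Q$ is compact if and only if it lifts to $\hat y(Q)$; see \cite[Section 2]{RamziDual}. Second, $\mathcal C$ is locally rigid if and only if it is dualizable and all compact maps are trace-class; see \cite{KNP} and \cite[Section 4]{RamziRigid}. They have the following standard consequence.

\begin{lemma}\label{lem:criterion} If $\mathcal C$ is generated under colimits by sequential colimits along maps that are both compact and trace-class, then $\mathcal C$ is locally rigid.
\end{lemma}

\begin{proof} The category is dualizable. Consider the Ind-objects $(N_j)_j$ such that
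\[
\colim_j\Hom(\one,P^\vee\otimes N_j)\to\colim_j\Hom(P,N_j)
\]
is an isomorphism for all $P\in\mathcal C$. They are stable under colimits, and they include all sequences with trace-class transition maps. As $\hat y$ preserves colimits, they include $\hat y(Q)$ for every $Q$. So every compact map $P\to Q$ comes from a map $\one\to P^\vee\otimes Q$.
\end{proof}

\subsection{Generators} Let $X$ be admissible. Take a chart $K'\to K$ of some $\mathbb A^n_X$ with $\dm(K')<\infty$, and a continuous function $\varphi:|\mathbb A^n_X|\to\mathbb R_{\geq 0}$ vanishing outside $K$. We call the open substack $U=\{\varphi>0\}\subset K'$ a \emph{test space}. It is finite \'etale over an open substack of $\mathbb A^n_X$, so $[U]\in\D(X)$ is defined by (B5).

\begin{proposition}\label{prop:traceclass} For any test space $U$, the object $[U]$ is a sequential colimit along maps that are compact and trace-class.
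\end{proposition}

\begin{proof} Inside $K'$, put $U_j=\{\varphi>1/j\}$ and $Z_j=\{\varphi\geq 1/j\}$. Then $U_j\subset Z_j\subset U_{j+1}$ and $[U]=\colim_j[U_j]$. Write $P=[U_j]$ and $Q=[U_{j+1}]$. The transformation $\Hom(Q,-)\to\Hom(P,-)$ factors over evaluation at $Z_j$. This commutes with colimits by Lemma~\ref{lem:dimension}, as $\dm(Z_j)\leq\dm(K')$. Hence $P\to Q$ is compact.

Let $g:Z_j\to X$ and $h:U_j\to X$ be the projections, and put $E=g_\ast\one$. By Lemma~\ref{lem:dimension}(iii), $g_\ast$ satisfies the projection formula. So the tautological section of $Q$ over $U_{j+1}$, restricted to $Z_j$, defines a map
\[
\sigma:\one\to g_\ast g^\ast Q\cong E\otimes Q.
\]
The counit $g^\ast E\to\one$ restricts to a map $\varepsilon:h^\ast E\to\one$, which is adjoint to a map $P\otimes E\cong h_\sharp h^\ast E\to\one$. The resulting composite $P\to P\otimes E\otimes Q\to Q$ is adjoint to
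\[
\one\xrightarrow{h^\ast\sigma}h^\ast E\otimes h^\ast Q\xrightarrow{\varepsilon\otimes 1}h^\ast Q.
\]
By the definition of the projection isomorphism, this is the restriction of the tautological section to $U_j$. Thus the composite is the given map $P\to Q$.
\end{proof}

\begin{proposition}\label{prop:generate} Assume condition {\rm (c)} of Theorem~\ref{thm:main}{\rm (ii)}. Then $\D(X)$ is generated under colimits by the shifts and Tate twists of the $[U]$, for $U$ a test space.
\end{proposition}

\begin{proof} By (B1) and (B3), it suffices to show that if $M\in\D(X)$ has $M(U)=0$ for all test spaces $U$, then $M(\Marc(C))=0$ for every geometric point $x:\Marc(C)\to X$.

For a finite subset $J\subset C$, consider the geometric point $y_J=(x,(a)_{a\in J})$ of $\mathbb A^J_X$. Let $\overline Y_J$ be the universal cover of its image; this is the limit of the charts $K'$ around $y_J$. By assumption there is a chart $L'$ around $x$ with $\dm(L')<\infty$. A cofinal family of the $K'$ maps to $L'$, and for these $\dm(K')\leq\dm(L')+3|J|$ by Lemma~\ref{lem:dimension}(iii). Lemma~\ref{lem:dimension}(ii) gives
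\[
M(\overline Y_J)=\colim_{K'}M(K').
\]
Given one of these charts $K'\to K$, choose $\varphi$ vanishing outside $K$ with $\varphi(y_J)=1$. The restriction from $K'$ to the smaller chart $\{\varphi\geq\frac12\}$ factors over the value of $M$ on a test space, so it is zero. Therefore $M(\overline Y_J)=0$.

Now we let $J$ grow. The limit of the $\overline Y_J$ is a simply connected point, and it equals $\Marc(C)$ by Lemma~\ref{lem:recognize}. The bound used above grows with $J$, but Theorem~\ref{thm:acyclic} gives $\dm(\overline Y_J)=0$ for all $J$. So Lemma~\ref{lem:dimension}(ii) applies once more, and
\[
M(\Marc(C))=\colim_JM(\overline Y_J)=0.\qedhere
\]
\end{proof}

\subsection{The converse} We first note that $\dm$ can be bounded by looking at a single degree.

\begin{lemma}\label{lem:onedegree} Let $X$ be admissible and quasicompact, and let $N\geq 1$. If $H^N(X,M)=0$ for all $M\in\Dh(X)$, then $\dm(X)<N$.
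\end{lemma}

\begin{proof} By induction, it suffices to show that any $c\in H^{N+1}(X,M)$ vanishes. By Theorem~\ref{thm:acyclic} and Lemma~\ref{lem:limit}, $c$ vanishes on a chart around each geometric point. Let $g:Y\to X$ be a finite disjoint union of such charts that covers $X$. By (B4), $g_\ast$ is $t$-exact, so we get a short exact sequence
\[
0\to M\to g_\ast g^\ast M\to M'\to 0
\]
in $\Dh(X)$. The class $c$ dies in the middle term, so it comes from $H^N(X,M')=0$.
\end{proof}

\begin{proposition}\label{prop:necessary} Let $X$ be admissible, and assume that $\D(X)$ is dualizable. Then condition {\rm (c)} of Theorem~\ref{thm:main}{\rm (ii)} holds.
\end{proposition}

\begin{proof} Fix a geometric point $x$. Using $\hat y(\one)$, write $\one$ as a filtered colimit of objects whose maps to $\one$ are compact. Evaluation at $\overline X_x$ commutes with colimits, by Theorem~\ref{thm:acyclic} and Lemma~\ref{lem:dimension}(i). So there is a compact map $u:P\to\one$ such that the section $1\in H^0(\overline X_x,\one)$ lifts to $H^0(\overline X_x,P_0)$. Choose $N$ for $u$ as in Lemma~\ref{lem:compactmap}.

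The complex $P_0$ may be unbounded, so we truncate before spreading out. By Lemma~\ref{lem:limit}, there is a chart $K'\to K$ around $x$, of constant positive degree, over which the section $1$ lifts along
\[
\tau^{\geq -N}P_0\to\tau^{\geq -N}\one.
\]
Let $M\in\Dh(X)$ and $c\in H^N(X,M)$. As $M[N]$ sits in degree $-N$, the map $c:\one\to M[N]$ factors over $\tau^{\geq -N}\one$. The resulting map $\tau^{\geq -N}P_0\to M[N]$ is zero, because $c\circ u=0$. Evaluating it on the lift of $1$ gives $c|_{K'}=0$. Here $K'$ does not depend on $M$ or $c$.

Let $g:K'\to X$ be the projection, and take any $M'\in\Dh(K')$. Then $g_\ast M'\in\Dh(X)$, and the composite
\[
H^N(X,g_\ast M')\to H^N(K',g^\ast g_\ast M')\to H^N(K',M')
\]
is an isomorphism. We have shown that the first map is zero. So $H^N(K',M')=0$, and $\dm(K')<N$ by Lemma~\ref{lem:onedegree}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}] In (ii), condition (c) implies (a) by Propositions~\ref{prop:traceclass} and~\ref{prop:generate} and Lemma~\ref{lem:criterion}. Condition (a) implies (b) by definition, and (b) implies (c) by Proposition~\ref{prop:necessary}. In (i), condition (a) implies (b) by definition, and (b) is equivalent to (c) by Proposition~\ref{prop:unit}. If (c) holds, then $\D(X)$ has compact unit and is locally rigid by (ii), so it is rigid.
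\end{proof}

\section{Galois groups and dimension}

In this section, $X$ is admissible and quasicompact. Let $\nu:X_{\mathrm{arc}}\to|X|$ be the natural map of sites. Open and compact neighborhoods of a point are mutually cofinal. So for $M\in\Dh(X)$, Lemma~\ref{lem:limit} and Theorem~\ref{thm:points} give
\begin{equation}\label{eq:stalk}
(R^j\nu_\ast M)_x=H^j(X_x,M)=H^j_{\mathrm{cont}}(G_x,H^0(\overline X_x,M)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}] We start with (i). Every prime that is not visible at $x$ is invertible on $V=H^0(\overline X_x,M)$. So the kernel and cokernel of $V\to V\otimes\mathbb Q$ are sums of $\ell$-primary groups for visible $\ell$, and \eqref{eq:stalk} vanishes for $j>\gamma(X)+1$. The upper bound now follows from the Leray spectral sequence. For the lower bound, let $\ell$ be visible at $x$, and let $V$ be a finite $G_x$-module killed by $\ell$. By (B2) it defines an object of $\Dh(X_x)$. Its pushforward lies in $\Dh(X)$ and has cohomology $H^\ast_{\mathrm{cont}}(G_x,V)$. Thus $\cd_\ell(G_x)\leq\dm(X)$.

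Next, we prove (ii). If $\D(X)$ is rigid, then $\gamma(X)<\infty$ by (i), and this excludes elements of visible prime order. Conversely, assume that $\D(X)$ is dualizable and that there are no such elements. The second condition passes to all charts of $X$. By Mayer--Vietoris for finite closed covers, it suffices to show $\dm(K)<\infty$ whenever $g:K'\to K$ is a chart of constant positive degree with $\dm(K')<\infty$. Replacing $K'$ by its sheaf of trivializations, we may assume that it is a torsor under a finite group $H$. By the trace, the cohomology of $K$ injects into the sum of the cohomologies of the quotients of $K'$ by Sylow subgroups. So we may assume that $H$ is an $\ell$-group, and then by induction that $H=\mathbb Z/\ell$.

Let $\beta\in H^2(K,\mathbb Z)$ be the pullback of a generator of $H^2(H,\mathbb Z)$. For $M\in\Dh(K)$, the induced map $\beta:M\to M[2]$ is the class of an exact sequence
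\[
0\to M\to g_\ast g^\ast M\to g_\ast g^\ast M\to M\to 0.
\]
Hence $\beta:H^i(K,M)\to H^{i+2}(K,M)$ is surjective for $i\geq\dm(K')$. It remains to find a power of $\beta$ that acts as zero on all $M$.

We first do this near a point $x\in|K|$. If $\ell$ is not visible at $x$, then $\ell$ is invertible on all $M$ in a fixed open neighborhood of $x$, while $\ell\beta=0$. If $\ell$ is visible, then by (i) an open subgroup of $G_x$ has finite $\ell$-cohomological dimension. By Serre's theorem \cite{Serre}, a profinite group without elements of order $\ell$ has the same $\ell$-cohomological dimension as its open subgroups. So $\cd_\ell(G_x)<\infty$. The restriction of $\beta$ to $K_x$ comes from an $\ell$-torsion class in $H^2_{\mathrm{cont}}(G_x,\mathbb Z)$, and is therefore nilpotent. By Lemma~\ref{lem:limit}, $\beta$ is nilpotent near $x$. Finally, if two composable maps vanish on open substacks $U$ and $U'$ respectively, then their composite vanishes on $U\cup U'$, by excision \cite[Proposition 4.25]{Scholze}. As $|K|$ is compact, this proves (ii).

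For (iii), let $\Lambda=\mathbb Q$, so that no prime is visible. By (i) and (ii), it remains to show $\dim_{\mathbb Q}|X|\leq\dm(X)$. Let $\mathcal F$ be a sheaf of $\mathbb Q$-vector spaces on $|X|$. Then $\nu^\ast\mathcal F$ sends a strictly totally disconnected $A$ to the sections of the pullback of $\mathcal F$ to $\mathcal M(A)$, so it is finitary. Over a geometric point it is constant. The cohomology of a disc with constant rational coefficients is that of its Berkovich space \cite[Propositions 4.15, 4.16]{Scholze}. This space is a topological disc or a limit of finite trees, so $\nu^\ast\mathcal F$ is ball-invariant. Now \eqref{eq:stalk} gives $R\nu_\ast\nu^\ast\mathcal F=\mathcal F$, and hence $H^i(|X|,\mathcal F)=H^i(X,\nu^\ast\mathcal F)$.
\end{proof}

\section{Examples}

\subsection{Banach rings} For Banach rings, the groups $G_x$ are the expected ones, also at points with discrete residue field.

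\begin{proposition} Let $A$ be a Banach ring and $x\in\mathcal M(A)$. Then $G_x$ is the absolute Galois group of $K(x)$. In particular, $\Dmot(A)$ is rigid if and only if it is dualizable and no $K(x)$ is formally real.
\end{proposition}

\begin{proof} We have $\Marc(A)_x=\Marc(K(x))$, and the completed algebraic closure of $K(x)$ defines a torsor over it under the absolute Galois group. So we must see that $\Marc(k)$ is simply connected for an algebraically closed Banach field $k$. This is clear unless $k$ is discrete.

In that case, let $Y\to\Marc(k)$ be finite \'etale of degree $n$, and let $L=k((T))_{1/2}$. Then $Y_L=\bigsqcup_i\Marc(L_i)$, where each $L_i$ is again a Laurent series field over $k$. Base change along a geometric point of $\Marc(k)$ turns each $\Marc(L_i)$ into an annulus, which is connected. It also splits $Y$. So there are $n$ indices $i$, and $Y_L$ is split. Its sections descend to $k$, because $\Marc(L)\times_{\Marc(k)}\Marc(L)$ is connected.

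For the last claim, use Theorem~\ref{thm:explicit}(ii). By Artin--Schreier, the only possible torsion in $G_x$ has order $2$, and it occurs exactly when $K(x)$ is formally real. In that case $|2|_x\geq 1$, as otherwise $K(x)$ would contain $\mathbb F_2$ or $\mathbb Q_2$.
\end{proof}

\begin{example}\label{ex:Z} The Berkovich spectra of $\mathbb Z$, $\mathbb Z[i]$ and $\mathbb Z[\zeta_3]$ have dimension $1$, and their residue fields are number fields, local fields and finite fields. By Theorem~\ref{thm:explicit}(i), $\Dmot(\mathbb Z[i])$ and $\Dmot(\mathbb Z[\zeta_3])$ are rigid, while $\Dmot(\mathbb Z,\Lambda)$ is rigid if and only if $2\in\Lambda^\times$. Near every point of $\mathcal M(\mathbb Z)$, one of the two extensions is finite \'etale. So $\Dmot(\mathbb Z)$ is locally rigid.
\end{example}

\begin{example}\label{ex:kato} Let $L$ be a complete discretely valued field of characteristic $0$ whose residue field $k$ is separably closed of characteristic $p$, with $[k:k^p]=\infty$. Then $\cd_p(L)=\infty$ by Kato \cite{Kato}, so $L$ is an analytic Banach ring of infinite cohomological dimension. But $\cd_\ell(L)=1$ for all $\ell\neq p$, so $\Dmot(L)$ is rigid.
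\end{example}

\begin{example} Let $X$ be the product of countably many closed unit discs over a Banach field. Then $|X|$ contains cubes of every dimension. By Theorem~\ref{thm:explicit}(iii), condition (c) of Theorem~\ref{thm:main}(ii) fails for $\Lambda=\mathbb Q$, and hence also for $\Lambda=\mathbb Z$. So $\Dmot(X)$ is not dualizable.
\end{example}

\subsection{Connected stabilizers}\label{sec:higher} We work over $\mathbb C$. There a compact Hausdorff space $S$ defines an affine arc-sheaf, every finitary sheaf is motivic, and $\Dmot(S)$ is the left-completed derived category of sheaves on $S$; see \cite[Propositions 1.5, 3.9, Theorem 4.14]{Scholze}.

\begin{proof}[Proof of Proposition~\ref{prop:counterexample}] Let $\Sigma=\Hom(\mathbb Q,\mathbb R/\mathbb Z)$ be the solenoid, and let $X=B^2\Sigma$. This is a qcqs $2$-truncated stack. The iterated bar construction presents it as the realization of a simplicial object with terms $\Sigma^{n^2}$. For an abelian group $V$ and $i>0$, we have
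\[
H^i(\Sigma^k,V)=V\otimes\textstyle\bigwedge^i\mathbb Q^k=H^i((\mathbb R/\mathbb Z)^k,V\otimes\mathbb Q),
\]
via the projection $\Sigma\to\mathbb R/\mathbb Z$. The corresponding simplicial torus has realization $K(\mathbb Z,3)$. So $H^i(X,V)=H^i(K(\mathbb Z,3),V\otimes\mathbb Q)$ for $i>0$. This is $V\otimes\mathbb Q$ for $i=3$, and zero otherwise. All sheaves of sets on the $2$-gerbe $X$ are pulled back from $\Marc(\mathbb C)$, so the finitary ones are constant. Thus $X$ has cohomological dimension $3$, and the unit is compact by the proof of Lemma~\ref{lem:dimension}(i).

By descent, $\Dmot(X,\mathbb Q)$ is the limit of the categories $\Dmot(\Sigma^{n^2},\mathbb Q)$. Only constant complexes occur in this limit, since the term for $n=0$ is a point. By the displayed formula, the constant complexes on $\Sigma^k$ and on $(\mathbb R/\mathbb Z)^k$ form equivalent categories. It follows that
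\[
\Dmot(X,\mathbb Q)\cong\mathrm{Fun}(K(\mathbb Z,3),\mathcal D(\mathbb Q)),
\]
with the pointwise tensor product. This is the category of modules over the algebra $C_\ast(K(\mathbb Z,2),\mathbb Q)$. The free module is a compact generator. It is not dualizable, since its fibre has infinite-dimensional homology. In a locally rigid category, compact objects are dualizable, as their identity maps are trace-class. So $\Dmot(X,\mathbb Q)$ is not locally rigid. Rigidity passes to modules over a commutative algebra, so $\Dmot(X)$ is not rigid.
\end{proof}

\begin{remark}\label{rem:circle} In the same way, for $X=B(\mathbb R/\mathbb Z)$ one finds that $\Dmot(X)$ is the category of modules over $C_\ast(S^1,\mathbb Z)$. Now the free module is both compact and dualizable, so the category is locally rigid. On the other hand, $X$ has one point, has no nonsplit finite \'etale covers, and has the cohomology of $\mathbb{CP}^\infty$. Thus, in Theorem~\ref{thm:main}(ii), condition (a) holds for $X$ and condition (c) does not.
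\end{remark}

\end{document}
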